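\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}

\title{Fully consistent models of a non-associative quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Dzhunushaliev's octonionic models of a qubit, the Heisenberg equation is built from a non-associative commutator of two unobservable quantities. It obeys the Leibniz rule on the observables but violates it on the unobservables. We construct models in which the Leibniz rule holds on the whole non-associative algebra. They exist for every associative algebra of observables, including the algebras of bosons and fermions. For an $n$-level system with a positive trace we find all such models that can generate every Hamiltonian. Up to a mirror operation they are a one-parameter family of doubles, three discrete series and one deformation of the octonions. Outside the doubles, the anomalous factor in the equation of motion can only be $\pm 1/2$ or $\pm 1/\sqrt{n+1}$.
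\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{nambu} Nambu proposed an equation of motion with two Hamiltonians, and in Ref.~\cite{okubo} the triple products needed for such an equation are studied. In Ref.~\cite{dzh-obs} it is argued that the observables of a non-associative theory must lie in an associative subalgebra. In Ref.~\cite{dzh} Dzhunushaliev joined these ideas by letting two unobservables $a,b$ generate the motion through the n/a-commutator $a(bx)-(xa)b$. He verified the Leibniz rule for the quaternions inside the octonions and for the biquaternions inside the complex octonions. He also noted that the rule fails on the unobservables, and he left the construction of an infinite dimensional model open. In Refs.~\cite{dzh-susy,dzh-hidden} the operators of ordinary quantum mechanics are combined with split octonions, and the n/a-commutator is applied to a pair of supercharges. In Refs.~\cite{bojowald,schupp} states for general non-associative algebras are introduced; the dynamics of Ref.~\cite{schupp} is generated in the associative algebra of multiplication operators. To our knowledge, none of these works makes the n/a-commutator consistent on the unobservables or classifies the possible models.
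\par
In this paper we require the Leibniz rule on the whole algebra. The requirement is natural, because an observable is a product of unobservables, and its motion should follow from the motion of the factors. We show that it can be met for any algebra of observables. Our main result, the Theorem in Section~\ref{levels}, lists all solutions for an $n$-level system with a positive trace, with no assumption on the dimension of the unobservable part.
\par
Several ingredients are classical. The product in Section~\ref{double} is Albert's quasi-associative product \cite{albert}. Sections~\ref{vector} and \ref{matrices} rest on Jordan algebras and Jordan pairs \cite{jacobson,loos}; see Ref.~\cite{baez} for another use of Jordan pairs in quantum theory. The study of an algebra as a module over its derivations, including eight-dimensional algebras with the symmetry $su(2)\oplus su(2)$, goes back to Ref.~\cite{benkart}. Expanding a triple product by means of a trace form is an idea of Ref.~\cite{faulkner}. The comparison of weights in Lemma~3 is modelled on an argument from the theory of holonomy groups \cite{schwach}.
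\par
The aim of the paper is therefore to decide which non-associative algebras carry a Heisenberg equation that is consistent \emph{for observables and unobservables together}.

\section{Fully consistent non-associative dynamics}
\label{dynamics}

Let $V=A\oplus M$ be a complex algebra with unit $1\in A$. We assume that $A$ is an associative subalgebra and that
\begin{equation}
	AM+MA\subset M,\qquad MM\subset A .
\label{grading}
\end{equation}
The elements of $A$ are the observables, and those of $M$ will be called hidden. Both models of Ref.~\cite{dzh} have this form. For $a,b\in M$ the equation of motion is
\begin{equation}
	\frac{du}{dt}=\mathrm I\,D_{a,b}u,\qquad
	D_{a,b}u=[a,b,u]=a(bu)-(ua)b,\qquad \mathrm I^2=-1 .
\label{motion}
\end{equation}
We call $V$ \emph{fully consistent} if every $D_{a,b}$ is a derivation of $V$:
\begin{equation}
	[a,b,uv]=[a,b,u]\,v+u\,[a,b,v]\qquad\text{for all } a,b\in M,\quad u,v\in V .
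\label{leibniz}
\end{equation}
In Ref.~\cite{dzh} this holds only for $u,v\in A$. For $A=\Mat_n(\mathbb C)$ we write $\tau(x)=\frac1n\tr x$ and $x_0=x-\tau(x)1$, and for real $\lambda$ we put
\begin{equation}
	\varphi(x)=\tau(x)1+\lambda x_0 ,\qquad
	\varphi^2(x)=\lambda^2x+(1-\lambda^2)\tau(x)1 .
\label{phi}
\end{equation}

\subsection{A model on the double of any algebra}
\label{double}

Let $A$ be any associative algebra with unit. Fix a real number $f$, and put $g=1-f$ and $x\circ y=fxy+gyx$. Let $M=A\ell$ be a second copy of $A$, with
\begin{equation}
	x\cdot(p\ell)=(x\circ p)\ell,\qquad
	(p\ell)\cdot x=(p\circ x)\ell,\qquad
	(p\ell)\cdot(q\ell)=p\circ q .
\label{double-prod}
\end{equation}
The product of two observables is unchanged. We denote this algebra by $V_f(A)$. In the expression $p\circ(q\circ x)-(x\circ p)\circ q$ the terms proportional to $fg$ cancel, and we obtain
\begin{equation}
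	[p\ell,q\ell,x+y\ell]=[H,x]+[H,y]\ell,\qquad H=f^2pq-g^2qp .
\label{double-D}
\end{equation}
The map $\ad H$ is a derivation both of the product of $A$ and of $\circ$. Hence $V_f(A)$ is fully consistent. It is non-associative whenever $A$ is noncommutative and $f\neq1$, since
\begin{equation}
	(\ell\cdot q\ell)\cdot x-\ell\cdot(q\ell\cdot x)=g\,[q,x].
\label{double-ass}
\end{equation}

\subsection{A model on vectors}
\label{vector}

Let $A=\Mat_n(\mathbb C)$ and $M=P\oplus P^*$, where $P$ consists of columns $u$ and $P^*$ of rows $r$. Take $\lambda=1/\sqrt{n+1}$ and set
\begin{equation}
	x\cdot u=u\cdot x=\varphi(x)u,\qquad
	x\cdot r=r\cdot x=r\varphi(x),\qquad
	u\cdot r=r\cdot u=n\varphi(ur),
\label{vector-prod}
\end{equation}
with $P\cdot P=P^*\cdot P^*=0$. Every matrix $h$ defines a derivation by $x\mapsto[h,x]$, $u\mapsto hu$, $r\mapsto-rh$. Our value of $\lambda$ satisfies $1-\lambda^2=n\lambda^2$, so that $n\varphi^2(ur)=n\lambda^2\bigl(ur+(ru)1\bigr)$. It follows that
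\begin{equation}
	[u,r,x]=[h,x],\qquad [u,r,u']=hu',\qquad [u,r,r']=-r'h,\qquad
	h=n\lambda^2\bigl(ur+(ru)1\bigr).
\label{vector-D}
\end{equation}
Products with a hidden factor are commutative, so $D_{a,b}=-D_{b,a}$. The expressions $u\cdot(u'\cdot r)=n\lambda^2\bigl((ru)u'+(ru')u\bigr)$ and $r\cdot(r'\cdot u)=n\lambda^2\bigl((ru)r'+(r'u)r\bigr)$ are symmetric in $u,u'$ and in $r,r'$. Therefore $D_{u,u'}=D_{r,r'}=0$, and the model is fully consistent.

\subsection{Models on symmetric and antisymmetric matrices}
\label{matrices}

Let $A=\Mat_n(\mathbb C)$ and $M=P\oplus P^*$, where $P$ and $P^*$ are now two copies of the space of symmetric matrices, or two copies of the space of antisymmetric matrices. For $p\in P$ and $q\in P^*$ set
\begin{equation}
	x\cdot p=p\cdot x=\tfrac12(xp+px^T),\qquad
	x\cdot q=q\cdot x=\tfrac12(qx+x^Tq),\qquad
	p\cdot q=q\cdot p=pq,
\label{matrix-prod}
\end{equation}
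with $P\cdot P=P^*\cdot P^*=0$. Up to normalization, these are products in the complexified Jordan algebras of real symmetric and of quaternionic Hermitian matrices. With $h=\frac12pq$ we have
\begin{equation}
	[p,q,x]=[h,x],\qquad [p,q,p']=hp'+p'h^T,\qquad [p,q,q']=-q'h-h^Tq' .
\label{matrix-D}
\end{equation}
This is the natural action of $h$, which is a derivation of \eqref{matrix-prod}. Again $D_{a,b}=-D_{b,a}$. The expressions $p\cdot(p'\cdot q)=\frac12(pqp'+p'qp)$ and $q\cdot(q'\cdot p)=\frac12(qpq'+q'pq)$ are symmetric, so $D_{p,p'}=D_{q,q'}=0$. Both models are fully consistent.

\subsection{A model on deformed octonions}
\label{octonions}

Let $A=\Mat_2(\mathbb C)$ be the complexified quaternions, with the quaternionic conjugation $\bar x=2\tau(x)1-x$. On $M=A\ell$ set
\begin{equation}
	x\cdot(p\ell)=\bigl(p\varphi(x)\bigr)\ell,\qquad
	(p\ell)\cdot x=\bigl(p\varphi(\bar x)\bigr)\ell,\qquad
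	(p\ell)\cdot(q\ell)=-\varphi(\bar qp).
\label{oct-prod}
\end{equation}
For $\lambda=1$ these are the complex octonions used in Ref.~\cite{dzh}. For every $\lambda$ and all traceless $h,h'$, the map
\begin{equation}
	x\mapsto[h,x],\qquad r\ell\mapsto(h'r-rh)\ell
\label{oct-der}
\end{equation}
is a derivation. From \eqref{oct-prod} we get $[p\ell,q\ell,r\ell]=\bigl(q\varphi^2(\bar pr)-p\varphi^2(\bar qr)\bigr)\ell$. Since $q\bar r+r\bar q=\bar qr+\bar rq$ is a scalar, and likewise with $p$ in place of $q$, we have $2(q\bar rp-p\bar rq)=(p\bar q-q\bar p)r-r(\bar qp-\bar pq)$. This gives
\begin{eqnarray}
	[p\ell,q\ell,x]&=&\frac{\lambda^2}{2}\,[\bar qp-\bar pq,x],
\label{oct-Dx}\\
	{}[p\ell,q\ell,r\ell]&=&\left(\frac{1+3\lambda^2}{4}(q\bar p-p\bar q)r
	-\frac{1-\lambda^2}{4}\,r(\bar qp-\bar pq)\right)\ell .
\label{oct-Dr}
\end{eqnarray}
These formulas have the form \eqref{oct-der} when $\lambda^2/2=(1-\lambda^2)/4$. Thus the octonionic model becomes fully consistent when $\lambda=1$ is replaced by $\lambda=1/\sqrt3$. We call the resulting algebra the deformed octonions.

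\section{Quantum mechanics of $n$ levels}
\label{levels}

We now add the structure needed for expectation values. We use a positive trace that is insensitive to brackets, as in Ref.~\cite{schupp}. The octonions have such a trace.
\par
\textbf{Definition}: An \emph{$n$-level model}, $n\geq2$, is a fully consistent algebra $V=A\oplus M$ with $A=\Mat_n(\mathbb C)$ and the following two properties.
\begin{enumerate}
\item[(i)] Hermitian conjugation extends to an antilinear involution of $V$ with $(uv)^*=v^*u^*$ and $M^*=M$. The functional $\tau$, extended by zero on $M$, satisfies
\begin{equation}
	\tau(uv)=\tau(vu),\qquad \tau\bigl((uv)w\bigr)=\tau\bigl(u(vw)\bigr),\qquad
	\tau(u^*u)>0\ \text{ for } u\neq0 .
\label{trace}
\end{equation}
\item[(ii)] Every Hamiltonian can be generated: the restrictions of the $D_{a,b}$ to $A$ span $\ad\sln$.
\end{enumerate}
Isomorphisms of models are required to preserve $A$, $M$ and the involution.
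\par
Every model has a \emph{mirror}. Put $\sigma(x)=2\tau(x)1-x$, keep the product of $A$, and replace the products $xa$, $ax$, $ab$ by $\sigma(x)a$, $a\sigma(x)$, $\sigma(ab)$. We have $\sigma^2=1$, $\tau(\sigma(x)y)=\tau(x\sigma(y))$, and $\sigma$ commutes with the derivations of $A$. Hence the operators $D_{a,b}$ do not change, and the mirror is again a model.
\par
\textbf{Theorem}: \emph{Up to isomorphism, the $n$-level models are exactly the following algebras and their mirrors:}
\begin{enumerate}
\item[(a)] \emph{the doubles $V_f(\Mat_n(\mathbb C))$, $f\in\mathbb R$, with $\dim M=n^2$;}
\item[(b)] \emph{the vector model, with $\dim M=2n$;}
\item[(c)] \emph{the symmetric model, with $\dim M=n(n+1)$, and for $n\geq3$ the antisymmetric model, with $\dim M=n(n-1)$;}
\item[(d)] \emph{for $n=2$, the deformed octonions, with $\dim M=4$.}
\end{enumerate}
The list has some repetitions for small $n$, which we do not remove.
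\par
We first check that these algebras are models. Full consistency was shown in Section~\ref{dynamics}. The involution is $(p\ell)^*=p^*\ell$ in case (a). In cases (b) and (c) it is Hermitian conjugation, exchanging $P$ and $P^*$. In case (d) it is the antilinear map with $(p\ell)^*=-p\ell$ for real quaternions $p$. In each case $\tau(ab)$ is symmetric and $\tau(a^*a)$ is a Euclidean norm squared. The remaining part of \eqref{trace} says that $\tau((xa)b)=\tau((ab)x)=\tau((bx)a)$. In the four cases these three numbers have the common value
\[
	f\tau(xpq)+g\tau(xqp),\qquad r\varphi(x)u,\qquad \tau(xpq),\qquad -\tau(\bar qp\varphi(x)).
\]
Finally, the span in (ii) is nonzero and $SU(n)$-invariant, so it is all of $\ad\sln$. The rest of this section proves that there are no other models.

\subsection{The hidden sector as a representation}

Let $V$ be a model. Put $B(u,v)=\tau(uv)$ and $\langle u,v\rangle=B(u^*,v)$. We write $T$ for the transpose with respect to $B$, and $\dagger$ for the adjoint with respect to $\langle\,,\rangle$. Define operators on $M$ by $L_xa=xa$ and $R_xa=ax$. By \eqref{trace},
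\begin{equation}
	R_x=L_x^T,\qquad L_x^\dagger=L_{x^*},\qquad L_1=1 .
\end{equation}
Choose a Hermitian basis $e_0=1,e_1,\dots,e_{n^2-1}$ of $A$ with $\tau(e_\alpha e_\beta)=\delta_{\alpha\beta}$, and abbreviate $L_\alpha=L_{e_\alpha}$, $R_\alpha=R_{e_\alpha}$. Then $ab=\sum_\alpha B(L_\alpha a,b)e_\alpha$. So \emph{the model is determined by $M$, $B$, the involution and $L$}.
\par
Write $(u\wedge v)c=B(v,c)u-B(u,c)v$, and let $E_{ij}$ be the matrix units. Inserting the formula for the product into \eqref{motion} gives
\begin{equation}
	D_{a,b}|_M=\sum_\alpha R_\alpha a\wedge L_\alpha b
	=n\sum_{i,j}R_{E_{ij}}a\wedge L_{E_{ji}}b .
\label{wedge}
\end{equation}
On the observables, \eqref{trace} gives
\begin{equation}
	\tau\bigl((D_{a,b}x)y\bigr)=B(R_xb,L_ya)-B(L_xa,R_yb)=B\bigl([L_x,L_y]a,b\bigr).
\label{onA}
\end{equation}
Thus $D_{a,b}$ is $B$-antisymmetric, and conjugating \eqref{motion} shows that $D_{a,b}^\dagger=D_{b^*,a^*}$.
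\par
These formulas do not use \eqref{leibniz}. For $n=2$, every antisymmetric map of $A$ that kills $1$ is a derivation, because $\mathfrak{so}_3=\ad\mathfrak{sl}_2$. So the condition verified in Ref.~\cite{dzh} holds in \emph{every} algebra with \eqref{grading} and (i) whose observables form a qubit. It is the condition on the hidden elements that selects the algebra.
\par
Let $\mathfrak k$ be the span of the $D_{a,b}$. It is closed under $\dagger$. It is a Lie algebra, since $[X,D_{a,b}]=D_{Xa,b}+D_{a,Xb}$ for $X\in\mathfrak k$. The Leibniz rule gives
\begin{equation}
	[X,L_x]=L_{Xx},\qquad [X,R_x]=R_{Xx},\qquad X\in\mathfrak k .
\label{equiv}
\end{equation}
\par
\textbf{Lemma 1}: \emph{If $L_xb=0$ for all $x\in\sln$, then $b=0$. Moreover, $M$ is finite dimensional.}
\par
\emph{Proof.} Let $M_0$ be the space of such $b$. It is $\mathfrak k$-invariant by \eqref{equiv}. Suppose that $0\neq b\in M_0$. By \eqref{wedge}, $D_{a,b}|_M=a\wedge b$, and its adjoint is $b^*\wedge a^*$. Applying the adjoint to $b$, we find that $a^*\in M_0$ whenever $\langle a,b\rangle=0$. Hence the Hermitian operators $L_\alpha$, $\alpha\geq1$, vanish on the hyperplane orthogonal to $b^*$, and so they commute. By \eqref{onA} this contradicts (ii). Thus $M_0=0$.
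\par
By \eqref{wedge}, the elements of $\mathfrak k$ have finite rank. By \eqref{equiv} and (ii), so do the $L_\alpha$ with $\alpha\geq1$. Their common kernel is $M_0=0$, so $\dim M<\infty$. \hfill$\square$
\par
Let $\mathfrak c$ be the ideal of elements of $\mathfrak k$ that vanish on $A$. Its orthogonal complement for the form $\tr X^\dagger Y$ is an ideal, which commutes with $\mathfrak c$ and is isomorphic to $\sln$ by (ii). Let $\pi(h)$ be the action on $M$ of the element of this ideal that acts on $A$ as $\ad h$. Then $\pi$ is a $B$-orthogonal representation with $\pi(h)^\dagger=\pi(h^*)$. The maps $L$ and $R$ are $\sln$-equivariant, and $\mathfrak c$ commutes with $L$, $R$ and $\pi$. There are elements $H_{a,b}\in\sln$ such that
\begin{equation}
	D_{a,b}|_A=\ad H_{a,b},\qquad D_{a,b}|_M\in\pi(H_{a,b})+\mathfrak c .
\label{split}
\end{equation}
Define $K(h)$, $h\in\sln$, by $B(K(h)a,b)=\tau(H_{a,b}h)$. Equation \eqref{onA} becomes
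\begin{equation}
	[L_x,L_y]=K([x,y]).
\label{K}
\end{equation}
In particular $K$ is equivariant, and commuting matrices give commuting operators $L$, and also commuting operators $R$.
\par
We use standard facts on weights \cite{fulton}, and one consequence of the multiplicity formula of Ref.~\cite{prv}. Let $W_\mu$ be the irreducible module with highest weight $\mu$. An equivariant map $\sln\otimes W_\mu\to W_{\mu'}$ is zero unless $\mu'-\mu$ is a root or zero. For $\mu'=\mu$, the dimension of the space of such maps is the number of nonzero Dynkin labels of $\mu$. In particular, the equivariant products on $\sln$ are spanned by $(xy)_0$ and $(yx)_0$, which are independent if $n\geq3$.

\subsection{Hidden sectors with a singlet}

\textbf{Lemma 2}: \emph{If $\pi$ has a nonzero invariant vector, then $V$ is a double or the mirror of a double.}
\par
\emph{Proof.} The space $Z$ of invariant vectors is preserved by $\mathfrak k$ and by the involution. For $z\in Z$, equivariance gives $L_xz\in Z^\perp$ for $x\in\sln$. Let $a\in Z^\perp$ and $z,z'\in Z$. The vector $D_{a,z}z'$ lies in $Z$. By \eqref{wedge} it also lies in $Z^\perp$, and so it vanishes:
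\begin{equation}
	B(z,z')\,a=\sum_{\alpha\geq1}B(a,L_\alpha z')\,L_\alpha z .
\label{singlet}
\end{equation}
Fix $z=z^*$ with $B(z,z)=1$. The equivariant map $x\mapsto L_xz$ on $\sln$ is injective by Lemma~1. Its image is $Z^\perp$, by \eqref{singlet} with $z'=z$. If $B(z,z')=0$, then \eqref{singlet} forces $L_\alpha z'=0$ for all $\alpha\geq1$, so $z'=0$. Thus $M=\mathbb Cz\oplus\sln$.
\par
We may therefore identify $M$ with $A\ell$ equivariantly, so that $z=\ell$, $B(p\ell,q\ell)=\tau(pq)$ and $(p\ell)^*=p^*\ell$. For $x\in\sln$ we have $L_x\ell=\psi\,x\ell$ with a constant $\psi$, and \eqref{singlet} gives $\psi^2=1$. Changing the sign of the identification on $\sln$ if necessary, we take $\psi=1$. Equivariance and $L_x^\dagger=L_{x^*}$ then give
\begin{equation}
	L_x(y\ell)=\bigl(\tau(xy)1+F\,(xy)_0+G\,(yx)_0\bigr)\ell,\qquad x,y\in\sln,
\label{FG}
\end{equation}
with real $F,G$. For $n=2$ only $F-G$ matters, and we may choose $F+G=1$. For $n\geq3$ take traceless diagonal matrices $x,x',y$. Equations \eqref{K} and \eqref{FG} give
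\begin{equation}
	0=[L_x,L_{x'}](y\ell)=\bigl(1-(F+G)^2\bigr)\bigl(\tau(x'y)x-\tau(xy)x'\bigr)\ell .
\label{diag}
\end{equation}
We can take $x,x'$ linearly independent, so $F+G=\pm1$. Passing to the mirror and restoring $\psi=1$ changes the signs of $F$ and $G$. Hence we may assume $F+G=1$. Then $L$ agrees with \eqref{double-prod} for $f=F$. \hfill$\square$

\subsection{Hidden sectors without singlets}

From now on $\pi$ has no nonzero invariant vectors. We write weights as vectors $\xi=(\xi_1,\dots,\xi_n)$ modulo $(1,\dots,1)$. The roots are $\varepsilon_i-\varepsilon_j$, the highest root is $\theta=\varepsilon_1-\varepsilon_n$, and $s(\xi)=(\xi,\theta)=\xi_1-\xi_n$. Let $m(\xi)$ be the dimension of the weight space $M_\xi$. Choose a dominant weight $\mu$ of $M$ of maximal length, and let $\chi$ be the indicator function of the set
\begin{equation}
	\Sigma=\{\mu\}\cup\{\mu-\beta:\ \beta\text{ a root},\ (\mu,\beta)\geq1\}.
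\end{equation}
\par
\textbf{Lemma 3}: \emph{For every $\xi$ with $s(\xi)\geq1$,}
\begin{equation}
	m(\xi)\leq\chi(\xi)+\chi(\theta-\xi).
\label{bound}
\end{equation}
\par
\emph{Proof.} The operators $R_{E_{ii}}$ commute and preserve $M_\mu$. Let $a\in M_\mu$ be a common eigenvector. If $\beta$ is a root with $(\mu,\beta)\geq0$, then $\mu+\beta$ is longer than $\mu$. So the root vector $E_\beta$ satisfies $\pi(E_\beta)a=L_{E_\beta}a=R_{E_\beta}a=0$. This applies to all positive roots.
\par
It follows that the subspace $\{x\in\sln:L_xa=0\}$ is stable under the raising operators. If it contained $E_{-\theta}$, it would be all of $\sln$, contrary to Lemma~1. Using \eqref{K} and the equivariance of $K$, we obtain
\[
	\langle a,\pi(E_\theta)K(E_{-\theta})a\rangle
	=\langle a,[L_{E_\theta},L_{E_{-\theta}}]a\rangle
	=\|L_{E_{-\theta}}a\|^2\neq0 .
\]
Hence there is $b\in M_{\theta-\mu}$ with $B(K(E_{-\theta})a,b)\neq0$. The element $D_{a,b}\in\mathfrak k$ is nonzero and has weight $\theta$, so on $M$ it is a nonzero multiple of $\pi(E_\theta)$. In \eqref{wedge} the terms with $i=j$ combine into a single term $a\wedge b'$. Therefore
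\[
	\pi(E_\theta)=\sum_{\eta\in\Sigma}u_\eta\wedge v_\eta,\qquad
	u_\eta\in M_\eta,\quad v_\eta\in M_{\theta-\eta}.
\]
For $s(\xi)\geq1$, the representation theory of $\mathfrak{sl}_2$ shows that $M_\xi$ lies in the image of $\pi(E_\theta)$. So $M_\xi$ is spanned by those of the vectors $u_\xi$, $v_{\theta-\xi}$ that occur in the sum. \hfill$\square$
\par
The inequality \eqref{bound} is solved in Appendix~\ref{weights}. It leaves only the following modules:
\begin{enumerate}
\item[(A)] $M=P\oplus P^*$, where $P$ is $\mathbb C^n$, $\wedge^2\mathbb C^n$ ($n\geq3$), $S^2\mathbb C^n$ or $\sln$;
\item[(B)] $M$ is irreducible, with highest weight $\theta$, or $2\theta$ for $n=2$, or $(1,1,0,0)$ or $(1,1,-1,-1)$ for $n=4$, or $(1,1,1,1,0,0,0,0)$ for $n=8$.
\end{enumerate}
\par
\textbf{Lemma 4}: \emph{There is a Hermitian operator $\Lambda$, commuting with $\pi$ and $\mathfrak c$, such that}
\begin{equation}
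	L_x=\tau(x)+\Lambda\pi(x_0),\qquad R_x=\tau(x)-\Lambda^T\pi(x_0).
\label{Lambda}
\end{equation}
\par
\emph{Proof.} Apart from $\sln$ with $n\geq3$, each irreducible module in (A) and (B) has exactly one nonzero Dynkin label. When $P\not\cong P^*$, the highest weights of $P$ and $P^*$ do not differ by a root. In these cases \eqref{Lambda} follows from the multiplicity formula.
\par
If $M=\sln\otimes U$ with $n\geq3$, then $L_x(y\otimes w)=(xy)_0\otimes Fw+(yx)_0\otimes Gw$ for $x\in\sln$, with Hermitian operators $F,G$ on $U$. The calculation \eqref{diag}, now without the singlet, gives $(F+G)^2=0$. So $G=-F$, and \eqref{Lambda} holds.
\par
Since $\pi(\sln)M=M$, the relations $L_x^\dagger=L_{x^*}$ and $[\mathfrak c,L_x]=0$ imply $\Lambda^\dagger=\Lambda$ and $[\mathfrak c,\Lambda]=0$. \hfill$\square$
\par
Let $d=\dim M$. In all cases the Casimir operator $C=\sum_{\alpha\geq1}\pi(e_\alpha)^2$ is a scalar, and on the adjoint module it equals $2n^2$. Define $\kappa$ by $\tr\pi(h)\pi(h')=2\kappa\,\tau(hh')$, so that $2\kappa(n^2-1)=Cd$. Put $\mathcal E(X)=\sum_\alpha R_\alpha XR_\alpha$. For a $B$-antisymmetric operator $X$ on $M$, equation \eqref{wedge} gives
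\begin{equation}
	\tfrac12\tr_M(D_{a,b}X)=B(\mathcal E(X)a,b).
\label{pairing}
\end{equation}
Take $X=\pi(h)$, which is trace-orthogonal to $\mathfrak c$. Then \eqref{split} and \eqref{K} give $\mathcal E(\pi(h))=\kappa K(h)=\kappa\Lambda^2\pi(h)$. We can also compute $\mathcal E(\pi(h))$ from \eqref{Lambda}, using $\sum_{\alpha\geq1}\pi(e_\alpha)\pi(h)\pi(e_\alpha)=(C-n^2)\pi(h)$. Comparison of the two results yields
\begin{equation}
	1+(C-n^2)(\Lambda^T)^2=\kappa\Lambda^2 .
\label{index}
\end{equation}
In case (B), $\Lambda$ is a scalar. In case (A), Table~\ref{table} shows that $\kappa+C-n^2>0$, so subtracting \eqref{index} from its transpose gives $(\Lambda^T)^2=\Lambda^2$. In both cases
\begin{equation}
	\Lambda^2=\lambda^2,\qquad \lambda^{-2}=\kappa+n^2-C
\end{equation}
for a number $\lambda>0$. We put $\varrho=1+\lambda^2C$.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
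$P$ & $d$ & $C$ & $\kappa$ & $\lambda^{-2}$ & $\varrho$\\
\hline\hline
$\mathbb C^n$ & $2n$ & $n^2-1$ & $n$ & $n+1$ & $d/2$\\
\hline
$\wedge^2\mathbb C^n$ & $n(n-1)$ & $2(n+1)(n-2)$ & $n(n-2)$ & $4$ & $d/2$\\
\hline
$S^2\mathbb C^n$ & $n(n+1)$ & $2(n-1)(n+2)$ & $n(n+2)$ & $4$ & $d/2$\\
\hline
$\sln$ & $2(n^2-1)$ & $2n^2$ & $2n^2$ & $n^2$ & $3$\\
\hline
\end{tabular}
\caption{The constants for $M=P\oplus P^*$.}
\label{table}
\end{table}

One more relation is needed. Let $a_i$ be a $B$-orthonormal basis of $M$. We compute $S=\sum_{i,j}B(D_{a_i,a_j}a_j,a_i)$ in two ways. From \eqref{wedge} and \eqref{Lambda},
\[
	S=\sum_\alpha\bigl((\tr L_\alpha)^2-\tr L_\alpha R_\alpha\bigr)=d^2-d+C\tr\Lambda\Lambda^T .
\]
Next choose a basis $X_t$ of $\mathfrak k|_M$ with $\frac12\tr X_tX_{t'}=\delta_{tt'}$, made of a basis of $\pi(\sln)$ and a basis of $\mathfrak c$. This is possible because both subspaces are closed under $\dagger$. By \eqref{pairing}, $D_{a,b}|_M=\sum_tB(\mathcal E(X_t)a,b)X_t$. The map $\mathcal E$ is multiplication by $\kappa\lambda^2$ on $\pi(\sln)$ and by $\varrho$ on $\mathfrak c$. Hence
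\[
	S=\sum_t\tr X_t\mathcal E(X_t)=\lambda^2Cd+2\varrho\dim\mathfrak c .
\]
Equating the two expressions, we obtain
\begin{equation}
	d(d-1)+\tfrac12C\tr(\Lambda+\Lambda^T)^2=2\varrho\dim\mathfrak c+2(\varrho-1)d .
\label{sumrule}
\end{equation}
The trace on the left is non-negative, because $\Lambda+\Lambda^T$ is Hermitian.
\par
We can now finish the proof. In case (B), $\Lambda$ is a scalar and $\mathfrak c=0$ by Schur's lemma. Then \eqref{sumrule} reads $d(d-1)=0$, which is impossible.
\par
In case (A), $\mathfrak c$ lies in the algebra of $B$-antisymmetric operators that commute with $\pi$. This algebra is one dimensional unless $P$ is symplectic. The only symplectic module in (A) is $P=\mathbb C^2$, and for it the algebra is $\mathfrak{sl}_2$. For $P=\sln$ with $n\geq3$, equation \eqref{sumrule} gives $d(d-1)\leq6+4d$, which is false for $d\geq16$. Since $\mathfrak{sl}_2=S^2\mathbb C^2$, only the first three rows of Table~\ref{table} remain. For them $\varrho=d/2$, and \eqref{sumrule} becomes
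\begin{equation}
	\tfrac12C\tr(\Lambda+\Lambda^T)^2=d\,(\dim\mathfrak c-1).
\end{equation}
There are two possibilities.
\par
If $\dim\mathfrak c=1$, then $\Lambda^T=-\Lambda$. The eigenspaces $M_\pm$ of $\Lambda$, with eigenvalues $\pm\lambda$, are then $B$-isotropic submodules, and the involution exchanges them. Passing to the mirror changes the sign of $\Lambda$, so we may assume $M_+\cong P$. A unitary equivalence $M_+\to P$ extends by the involution to an equivalence $M\to P\oplus P^*$. Under it, \eqref{Lambda} becomes the action in \eqref{vector-prod} or \eqref{matrix-prod}, with the value of $\lambda$ given in Table~\ref{table}. This is case (b) or (c).
\par
If $\dim\mathfrak c\geq2$, then $n=2$ and $P=\mathbb C^2$. The subalgebra $\mathfrak c\subset\mathfrak{sl}_2$ is closed under $\dagger$, so $\mathfrak c=\mathfrak{sl}_2$. Since $\Lambda$ commutes with $\pi$ and $\mathfrak c$, it is the scalar $\pm1/\sqrt3$. The self-adjoint part of $M$ is the unique irreducible real four-dimensional representation of $su(2)$, namely the quaternions with $\pi(h)p=-ph$. For $\Lambda=-1/\sqrt3$, equation \eqref{Lambda} is the action in \eqref{oct-prod}, and the other sign gives the mirror. This is case (d), and the Theorem is proved. \hfill$\square$

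\section{Physical applications}

\subsection{Anomalous rotation and the second Planck constant}

In the octonionic model, $[a,b,x]=-[ab,x]$ for observable $x$. This is the reversed rotation of the qubit found in Ref.~\cite{dzh}, where it is also suggested that the theory may contain a second Planck constant. More generally, suppose that
\begin{equation}
	[a,b,x]=\gamma\,[ab,x],\qquad x\in A .
\label{gamma}
\end{equation}
With a factor $1/\hbar$ restored in \eqref{motion}, the observables then move as in ordinary quantum mechanics with the Hamiltonian $ab$ and the Planck constant $\hbar/\gamma$.
\par
For $a\in P$ and $b\in P^*$, equations \eqref{vector-D} and \eqref{matrix-D} give $\gamma=1/\sqrt{n+1}$ and $\gamma=1/2$. For the deformed octonions, \eqref{oct-Dx} gives $\gamma=-1/\sqrt3$ for all hidden pairs. Exchanging $P$ and $P^*$, or taking the mirror, reverses the sign of $\gamma$. In the double, the pairs with $a=\ell$ have $\gamma=2f-1$. By the Theorem, a continuously adjustable $\gamma$ requires a hidden copy of the whole algebra of observables. In all other models
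\begin{equation}
	|\gamma|=\frac12\qquad\text{or}\qquad|\gamma|=\frac1{\sqrt{n+1}} .
\end{equation}
In particular, the reversed rotation of Ref.~\cite{dzh} survives in the deformed octonions, with its frequency reduced by the factor $\sqrt3$.

\subsection{Motion of the hidden factors}

In an $n$-level model, the solution $u(t)=e^{\mathrm ItD_{a,b}}u$ of \eqref{motion} is a group of automorphisms of $V$. If an observable is a product $x=uv$ of hidden factors at $t=0$, then $x(t)=u(t)v(t)$ at all times. For $b=a^*$ the generator is Hermitian, so the motion also preserves the involution and the scalar product. Moreover, every $D_{a,b}$ is a derivation of the triple product itself:
\begin{equation}
	[a,b,[u,v,w]]=[[a,b,u],v,w]+[u,[a,b,v],w]+[u,v,[a,b,w]] .
\end{equation}
This is the fundamental identity of Nambu mechanics \cite{takhtajan}.

\subsection{Bosons and fermions}

The construction of Section~\ref{double} needs neither a trace nor a finite dimension. Let $A$ be generated by any number of bosonic and fermionic creation and annihilation operators, and take $f\neq\frac12,1$. Then $V_f(A)$ is a fully consistent non-associative algebra. Its observables obey both commutation and anticommutation relations, as anticipated in Ref.~\cite{dzh}. Every Hamiltonian $H\in A$, interacting or not, is generated by a single hidden pair:
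\begin{equation}
	\Bigl[\ell,\frac{H\ell}{2f-1},x+y\ell\Bigr]=[H,x]+[H,y]\ell .
\end{equation}
By \eqref{double-ass}, this pair fails to associate with every observable that is not conserved.

\section{Outlook}

We have removed two limitations of the octonionic models: the restriction to a qubit, and the failure of the Leibniz rule on the unobservables. The results are the following.
\begin{itemize}
\item Every associative algebra with unit is the algebra of observables of a fully consistent extension, which can be chosen non-associative if the algebra is noncommutative.
\item The $n$-level models are completely classified. Their hidden sector is necessarily finite dimensional, with dimension $n^2$, $2n$ or $n(n\pm1)$.
\item The octonions are not fully consistent, but their deformation with $\lambda^2=1/3$ is.
\item Outside the doubles and their mirrors, the anomalous factor takes only discrete values.
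\end{itemize}
The classification uses the grading \eqref{grading} and the conditions (i) and (ii). We have not classified models without these assumptions, and for infinitely many levels we have proved existence only.

\appendix
\section{Weights of the hidden sector}
\label{weights}

Here we derive the list (A), (B) from \eqref{bound}. Put $k=s(\mu)\geq1$. On $\Sigma$ the function $s$ takes only the values $k$, $k-1$, $k-2$, and the last one only at $\mu-\theta$. Since $M$ is orthogonal, its weights are invariant under permutations and under $\xi\mapsto-\xi$, and each symplectic irreducible module occurs in it an even number of times. We may replace $\mu$ by the highest weight of $W_\mu^*$ when convenient.
\par
\emph{The case $k\geq5$.} The weight $\xi=\mu-2\theta$ has $s(\xi)=k-4\geq1$ and $s(\theta-\xi)=6-k$. Both numbers are less than $k-2$, which contradicts \eqref{bound}.
\par
\emph{The case $k=3,4$.} The weight $\xi=k\theta-\mu$ has $s(\xi)=k$ and $s(\theta-\xi)<k-2$. Hence $\xi\in\Sigma$, that is, $2\mu=k\theta+\beta$, where $\beta$ is zero or a root with $s(\beta)=0$. The coordinates of $2\mu$ have even differences. This leaves three possibilities.
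\begin{itemize}
\item $n=2$ and $k=3$. Then $m(\mu)\leq1$, but $W_\mu$ is symplectic. This is impossible.
\item $n=4$ and $\mu=\frac12(3,1,-1,-3)$. The weight $\xi=\frac12(3,-3,1,-1)$ has $s(\xi)=2$, and neither $\xi$ nor $\theta-\xi$ is in $\Sigma$. This is impossible.
\item $\mu=2\theta$. For $n\geq3$ the weight $\xi=\varepsilon_1-\varepsilon_2$ has $s(\xi)=s(\theta-\xi)=1<k-2$. So $n=2$.
\end{itemize}
\par
\emph{The case $k=2$.} Write $\mu=(1,\mu',-1)$, where the entries of $\mu'$ are $0$ or $\pm1$. For every permutation $\nu$ of $\mu'$ or of $-\mu'$, the vector $(1,\nu,-1)$ is a weight. By \eqref{bound}, either $\mu'-\nu$ is a root or zero, or $\nu=-\mu'$. If $\mu'$ is empty or constant, then $\mu$ is $\theta$ or, up to duality, $2\varepsilon_1$.
\par
Suppose that $\mu'$ is not constant. Then $-\mu'$ has a permutation different from itself, and so the entries of $\mu'$ sum to zero. Thus $\mu'$ contains $1$ and $-1$. Exchanging these entries changes $\mu'$ by twice a root, so the result must be $-\mu'$, and all the other entries vanish. If there is a zero entry, the permutation $(1,0,-1)\to(0,-1,1)$ violates both alternatives. Hence $n=4$ and $\mu=(1,1,-1,-1)$.
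\par
\emph{The case $k=1$.} Here $\mu=\varepsilon_1+\dots+\varepsilon_p$, and we may assume $2p\leq n$. For $0\leq j\leq p-1$, replace $j$ of the indices $2,\dots,p$ by indices from $p+1,\dots,n-1$. We say that the resulting weight $\xi$ has type $j$. It has $s(\xi)=1$, and it lies in $\Sigma$ only if $j\leq1$. The weight $\theta-\xi$ can lie in $\Sigma$ only if $2\mu$ is in the root lattice, that is, $n=2p$. It then has type $p-1-j$. Taking $j=2$, we conclude that $p\leq2$, or $n=2p$ with $p=3,4$. For $n=6$, $p=3$ we get $m(\mu)\leq1$, which is impossible because $\wedge^3\mathbb C^6$ is symplectic.
\par
It remains to find all irreducible constituents of $M$. There are no singlets, so each highest weight $\xi$ has $s(\xi)\geq1$. By \eqref{bound} it is congruent to $\pm\mu$ modulo the root lattice, and it is not longer than $\mu$.
\par
If $k=1$, then $\mu$ is the unique shortest dominant weight in its class, so only $W_\mu$ and $W_\mu^*$ occur. By \eqref{bound}, $m(\mu)\leq2$ if $n=2p\leq4$, and $m(\mu)\leq1$ otherwise. Thus $M$ is $P\oplus P^*$ with $P=\mathbb C^n$ or $\wedge^2\mathbb C^n$, or it is $\wedge^2\mathbb C^4$ or $\wedge^4\mathbb C^8$.
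\par
If $\mu=\theta$, only the adjoint module occurs, and \eqref{bound} allows at most two copies.
\par
In the other three cases we sum \eqref{bound}:
\begin{equation}
	\sum_{s(\xi)\geq1}m(\xi)\leq
	\#\{\eta\in\Sigma:s(\eta)\geq1\}+\#\{\eta\in\Sigma:s(\eta)\leq1\}.
\end{equation}
The right-hand side is $2(n-1)$ for $\mu=2\varepsilon_1$ with $n\geq3$. It is $7$ for $\mu=(1,1,-1,-1)$, and it is $2$ for $\mu=2\theta$ with $n=2$. The left-hand side already reaches these values on $W_\mu\oplus W_\mu^*$ in the first case, and on $W_\mu$ in the other two. These submodules are present in $M$, so there is no further constituent. This gives the list (A), (B).

\end{document}
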